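\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Poincar\'e duality complexes with virtually free fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge3$ we classify the $PD_n$-complexes with virtually free fundamental group and $(n-2)$-connected universal cover, in terms of the normalizers of the subgroups of prime order. For $n=3$ this completes Hillman's classification. The undecided edge group $\Z/6$ does occur, in exactly one family of groups, built from $\SL(2,3)*_{\Z/6}(\Z/3\times D_{2m})$. We also determine all the possible fundamental classes, and we compute the finiteness obstruction in the orientable odd-dimensional case. The new groups in dimension $3$ are all realized by finite complexes.
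\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge3$, and $PD_n$-complexes are connected and finitely dominated. The \emph{fundamental triple} $(\pi,w,\mu)$ of such a complex consists of its fundamental group, its orientation character, and the image $\mu\in H_n(\pi;\Z^w)$ of its fundamental class. Call a triple \emph{realizable} if it comes from a $PD_n$-complex with $(n-2)$-connected universal cover. For $n=3$ the connectivity condition is automatic. The triple determines the oriented homotopy type of such a complex, by Hendriks \cite{He} and Baues--Bleile \cite{BB}. So the classification problem is to find the realizable triples.

We write $D_{2m}$ for the dihedral group of order $2m$. ``Period'' means cohomological period, and a group is \emph{indecomposable} if it is not a proper free product.

\subsection*{Previous results}
By theorems of Turaev \cite{Tu} and Crisp \cite{Cr}, an orientable $PD_3$-complex is a connected sum of aspherical complexes and complexes with indecomposable virtually free groups. Hillman \cite{H1} showed that a group of the latter kind, other than $\Z$, is the group of a tree of finite groups of period dividing $4$, whose edge groups are $\Z/2$ with at most one exception, which is $\Z/6$. He determined and realized the groups with no exceptional edge. He also showed that $S^1\widetilde\times S^2$ and $S^1\times RP^2$ are the only non-orientable examples with indecomposable virtually free group.

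Two problems remained. The first is whether the edge group $\Z/6$ occurs; an adjacent vertex group would have to be $\SL(2,3)\times\Z/d$ or $\SL(2,5)\times\Z/d$. This question is repeated in \cite[\S4]{H2}. The second is to decide which classes $\mu$ are realizable \cite[\S8]{H1}.

Bleile, Bokor and Hillman \cite{BBH} extended Turaev's realization and splitting theorems, and Crisp's restrictions on centralizers, to all $n$. For even $n$ they showed that an infinite indecomposable virtually free group which occurs, and has no dihedral subgroup of order $>2$, has two ends. They left open the case of dihedral subgroups, whether $(\Z/2)^2$ can be a subgroup, and whether $S_3*_{\Z/2}S_3$ occurs in higher odd dimensions.

\subsection*{New results}
For $m>1$ prime to $6$ let
\begin{align*}
\Theta_m&=\SL(2,3)*_{\Z/6}(\Z/3\times D_{2m})\\
&=\langle x,y,b\mid x^3=y^3=(xy)^2,\ b^m=1,\ xbx^{-1}=b^{-1}\rangle .
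\end{align*}
If a group $H$ has a single conjugacy class of involutions, represented by $z$, and $m_1,\dots,m_r\ge3$ are odd ($r\ge0$), put
\[
H(m_1,\dots,m_r)=\langle H,b_1,\dots,b_r\mid b_i^{m_i}=1,\ zb_iz=b_i^{-1}\rangle .
\]
This is the amalgam of $H$ and the groups $D_{2m_i}$ over $\langle z\rangle$.

\begin{theorem}\label{three}
A finitely generated, indecomposable, virtually free group $\pi$ is the fundamental group of an orientable $PD_3$-complex if and only if it is one of the following:
\begin{enumerate}
\item[(i)] $\Z$, or a finite group of period dividing $4$;
\item[(ii)] $G(m_1,\dots,m_r)$, with $G$ finite, of even order and period dividing $4$;
\item[(iii)] $\Theta_m(m_1,\dots,m_r)$.
\end{enumerate}
In cases \textup{(ii)} and \textup{(iii)}, $H_3(\pi;\Z)=\bigoplus_{i=0}^r\Z/m_i$, where $m_0=|G|$ or $24m$ respectively. The summands come from $G$ or $\Theta_m$ and from the $\langle b_i\rangle$. A class $\mu$ is realizable if and only if all its coordinates are units.

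Every group in \textup{(iii)} is the group of a finite orientable $PD_3$-complex. A group in \textup{(ii)} has this property if and only if $G$ does.
\end{theorem}

The groups (i) and (ii) were realized by Swan \cite{Sw} and Hillman. What is new is the family (iii), the exclusion of all other candidates with an edge group $\Z/6$, the realization of all classes with unit coordinates (known in (ii) when the $m_i$ are pairwise coprime), and the finiteness criterion.

\begin{remark}
The arXiv version of \cite{H1}, unlike the published version, asserts in its Theorem 5.2 that all edge groups are $\Z/2$. The groups $\Theta_m$ are counterexamples. The argument there passes to a subgroup of finite index which is claimed to have $|B|/6$ edges with group $\Z/6$, where $B=\SL(2,3)$ or $\SL(2,5)$. That description would require $\Z/6$ to be normal in $B$, which it is not.
\end{remark}

Theorem \ref{three} comes from a criterion valid for all $n$ and $w$. Let $\pi$ be finitely generated and virtually free. Let $\mathcal C$ be a set of representatives for its conjugacy classes of subgroups of prime order, and let $N_C=N_\pi(C)$. Choose any subgroup of finite index in $N_C$ of the form
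\[
N_C^0=C\times\Phi_C,\qquad \Phi_C\ \text{free (possibly trivial)},\quad w(\Phi_C)=1 .
\]
If $\pi$ has no subgroup $(\Z/p)^2$, for any prime $p$, then Brown's formula (Lemma \ref{brown}) gives
\begin{equation}\label{decomp}
H_n(\pi;\Z^w)=\bigoplus_{C\in\mathcal C}H_n(N_C;\Z^w)_{(|C|)} ,
\end{equation}
where the subscript denotes the primary component. We write $\mu=\sum\mu_C$ accordingly.

\begin{theorem}\label{main}
Let $\pi$ be finitely generated and virtually free. The triple $(\pi,w,\mu)$ is realizable if and only if
\begin{enumerate}
\item[(a)] $\pi$ has no subgroup $(\Z/p)^2$, for any prime $p$,
\end{enumerate}
and, for every $C=\langle c\rangle\in\mathcal C$,
\begin{enumerate}
\item[(b)] $\Phi_C\cong\Z^d$ with $d\in\{0,1\}$, and $w(c)=(-1)^{n+1-d}$;
\item[(c)] the transfer of $\mu_C$ to $H_n(N_C^0;\Z^w)\cong\Z/|C|$ is non-zero.
\end{enumerate}
\end{theorem}

The necessity of (b) is largely due to \cite{Cr,BBH}. In the orientable odd-dimensional case the theorem becomes an extension of Swan's theorem from finite to virtually free groups.

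\begin{theorem}\label{odd}
Let $n$ be odd, and let $\pi$ be finitely generated and virtually free. Some triple $(\pi,1,\mu)$ is realizable if and only if every non-trivial finite subgroup of $\pi$ has finite normalizer and period dividing $n+1$. In that case each summand in \eqref{decomp} is cyclic, of order the $|C|$-part of $|N_C|$, and $\mu$ is realizable if and only if each $\mu_C$ is a generator.
\end{theorem}

Theorem \ref{finite} gives the finiteness obstruction of these complexes. Theorem \ref{main}(a) and the following corollary answer the questions of \cite{BBH} mentioned above.

\begin{corollary}\label{higher}
Consider $PD_n$-complexes with $(n-2)$-connected universal cover and virtually free fundamental group.
\begin{enumerate}
\item The group $S_3*_{\Z/2}S_3$ occurs if and only if $n\equiv3\pmod4$.
\item There is an orientable one whose group is indecomposable and has infinitely many ends if and only if $4\nmid n$.
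\item If $4\mid n$ there is a non-orientable one with such a group.
\end{enumerate}
\end{corollary}

Turaev's criterion asks whether a certain module map is a stable isomorphism. Our main observation is that, for virtually free groups, this can be tested on the subgroups of prime order. It then becomes a computation for a lens space or projective space, or for the product of one with a circle.

\section{Preliminaries}

From now on $\pi$ is finitely generated and virtually free, and $\Lambda=\Z\pi$. We use the following standard facts \cite{Br,DD}.

The group $\pi$ is finitely presented and of type $FP_\infty$. It acts cocompactly, without inversions and with finite stabilizers on a locally finite tree $T$. Every finite subgroup $G$ fixes a vertex, and there are finitely many conjugacy classes of them. The normalizer $N_\pi(G)$ acts cocompactly on the fixed tree $T^G$, and so is again finitely generated and virtually free. We have $H^1(\pi;\Lambda)\cong H^1_c(T)$. For an infinite locally finite tree, $H^1_c$ is the module of locally constant functions on the space of ends, modulo constants.

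Tensoring the augmented chain complex of $T$ with a module $M$ gives an exact sequence
\begin{equation}\label{tree}
0\to\bigoplus_e\Ind_{G_e}^\pi M\to\bigoplus_v\Ind_{G_v}^\pi M\to M\to0 ,
\end{equation}
where $e$ and $v$ run over representatives of the orbits of edges and vertices. So a module which is projective over every finite subgroup has projective dimension at most $1$. The Mayer--Vietoris sequences show that homology and cohomology in degrees $j\ge2$ are annihilated by a product of orders of finite subgroups, and that $H^j(\pi;F)=0$ for $j\ge2$ and $F$ free. The same statements hold over $\Z_{(p)}$.

The next lemma is Brown's formula \cite[X.7]{Br}. We include a proof in the form we need.

\begin{lemma}\label{brown}
Suppose that $\pi$ has no subgroup $(\Z/p)^2$. For every module $M$ the natural maps
\[
\bigoplus_C H_j(N_C;M)_{(p)}\to H_j(\pi;M)_{(p)},\qquad
H^j(\pi;M)_{(p)}\to\bigoplus_C H^j(N_C;M)_{(p)}
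\]
are isomorphisms for $j\ge3$ and for $j\ge2$ respectively. Here $C$ runs over the members of $\mathcal C$ of order $p$.
\end{lemma}

\begin{proof}
Put $R=\Z_{(p)}$. We may assume that $M$ is an $R\pi$-module and that the $\pi$-set $Y$ of subgroups of order $p$ is non-empty. Let $L$ be the kernel of the augmentation $R[Y]\to R$.

A non-trivial finite $p$-subgroup $Q$ has a unique subgroup of order $p$. It fixes this point of $Y$ and acts freely on the rest, since a non-trivial element of $Q$ which normalizes $C'\in Y$ generates with $C'$ a finite $p$-group. Thus $L$ is $RQ$-free. Hence $L$ is projective over every finite subgroup, and has projective dimension at most $1$ over $R\pi$.

The long exact sequences for $\Tor$ and $\Ext$, with Shapiro's lemma, now give the result, provided that $\Ext^1_{R\pi}(L,M)\to H^2(\pi;M)$ is zero. Choose a surjection $F\to M$ with $F$ free. It induces a surjection on $\Ext^1_{R\pi}(L,-)$, and $H^2(\pi;F)=0$. So the map is zero by naturality.
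\end{proof}

\begin{lemma}\label{amalgam}
Let $\pi=U*_KW$ with $K$ finite cyclic, and let $C\le U$ have prime order. Suppose that either $C$ is not conjugate in $U$ into $K$, or $C\le K$ and $N_W(C)=K$. Then $N_\pi(C)=N_U(C)$.
\end{lemma}

\begin{proof}
Consider the subtree of the Bass--Serre tree fixed by $C$. In the first case it is a single vertex. In the second case its vertices of type $W$ have valence one, since $C$ is the only subgroup of $K$ of its order and $N_W(C)=K$. In both cases it has exactly one vertex of type $U$, which is therefore fixed by $N_\pi(C)$.
\end{proof}

In an action on a tree with trivial edge stabilizers, a non-trivial finite subgroup fixes exactly one vertex. That vertex is then fixed by its normalizer and by its finite overgroups. It follows that the amalgams constructed in this paper are indecomposable (compare Groves's argument in \cite[\S2]{H1}).

\section{Reduction to subgroups of prime order}

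The first step uses Crisp's method of fixed subtrees \cite{Cr}, applied to a non-cyclic group.

\begin{proposition}\label{rank}
If $(\pi,w,\mu)$ is realizable then $\pi$ has no subgroup $V\cong(\Z/p)^2$.
\end{proposition}

\begin{proof}
Let $X$ realize the triple. If $\pi$ is finite then $\widetilde X\simeq S^n$ and the result is classical. Let $\pi$ be infinite, and put $k=\mathbb F_p$.

Let $Q$ be a finite $p$-subgroup. The chain complex $C_*(\widetilde X;k)$ is equivalent to a bounded complex of projective $kQ$-modules. By duality its homology is $k$ in degree $0$, is $H^1_c(T;k)$ in degree $n-1$, and is zero otherwise. (The character $w|_Q$ is trivial modulo $p$.) Hence $H_{i+n}(Q;k)\cong H_i(Q;H^1_c(T;k))$ for large $i$.

Let $S$ be a non-empty $Q$-invariant subtree outside which $Q$ acts freely. Restriction $C_c^*(T;k)\to C^*_c(S;k)$ is onto, and its kernel consists of free $kQ$-modules. So for large $i$
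\begin{equation}\label{shift}
H_{i+n}(Q;k)\cong
\begin{cases}
H_{i-1}(Q;k)&\text{if $S$ is finite},\\
H_i(Q;H^1_c(S;k))&\text{if $S$ is infinite}.
\end{cases}
\end{equation}
Taking $Q=C$ of order $p$ and $S=T^C$, we see that $T^C$ is finite or has exactly two ends.

Now take $Q=V$, and let $S$ be the union of the trees $T^C$ for the subgroups $C<V$ of order $p$. It is connected, since $T^V\ne\emptyset$. The left side of \eqref{shift} has dimension $i+n+1$. Let $\Omega$ be the set of ends of $S$. There are three cases.

If $\Omega$ is empty, the right side has dimension $i$.

Suppose that $V$ fixes a point of $\Omega$. An end fixed by $V$ is an end of $T^V$, and so of every $T^C$. Since $V$ preserves each $T^C$, it fixes the other end too. Thus $\Omega$ consists of two fixed points, and the right side has dimension $i+1$.

Otherwise $V$ interchanges the ends of every infinite $T^C$. Then $p=2$, and $\Omega$ consists of at most three orbits, each of the form $V/C$. The sequence $0\to k\to k[\Omega]\to H^1_c(S;k)\to0$ shows that the right side has dimension at most $i+3$.

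Each case contradicts $n\ge3$.
\end{proof}

We next recall the realization theorem. Let $P_*\to\Z$ be a resolution by finitely generated free $\Lambda$-modules. Let $P^j=\Hom_\Lambda(P_j,\Lambda)$, made into a left module by the involution $\bar g=w(g)g^{-1}$, and let $F^j=\coker(P^{j-1}\to P^j)$. Since $H^j(\pi;\Lambda)=0$ for $j\ge2$, there are exact sequences
\begin{equation}\label{syz}
0\to F^j\xrightarrow{\delta}P^{j+1}\to F^{j+1}\to0\qquad(j\ge2).
\end{equation}
Let $I$ be the kernel of the augmentation $\varepsilon:\Lambda\to\Z$. Choose $\xi\in P_n$ such that $1\otimes\xi$ represents $\mu$, and define $\alpha:P^n\to\Lambda$ by $\alpha(\psi)=\overline{\psi(\xi)}$. Because $1\otimes\xi$ is a cycle, $\alpha$ induces maps
\[
\nu=\alpha\delta:F^{n-1}\to I,\qquad f:F^n\to\Z .
\]
The theorem of Turaev \cite{Tu} for $n=3$, and of Bleile--Bokor--Hillman \cite[Theorem A]{BBH} in general, is as follows.
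\begin{quote}
\emph{Let $\pi$ be finitely presentable and of type $FP_{n-1}$, with $H^j(\pi;\Lambda)=0$ for $1<j<n$. Then $(\pi,w,\mu)$ is realizable if and only if $\nu$ is a stable isomorphism, that is, invertible modulo maps which factor through projective modules.}
\end{quote}
Our groups satisfy these hypotheses. Write $M^w=M\otimes\Z^w$.

\begin{proposition}\label{cap}
Suppose that $\pi$ satisfies \textup{(a)}. Then $(\pi,w,\mu)$ is realizable if and only if, for every $C\in\mathcal C$, the module $M=\Z[\pi/C]$ satisfies
\begin{equation}\label{test}
H^n(\pi;M^w)=0,\qquad
\cap\mu:H^{n-1}(\pi;M^w)\xrightarrow{\ \cong\ }H_1(\pi;M)=H_1(C;\Z).
\end{equation}
\end{proposition}

\begin{proof}
For $j\ge2$ the sequence $P^{j-1}\to P^j\to P^{j+1}\to F^{j+1}\to0$ is the beginning of a free resolution. Therefore
\begin{equation}\label{tor}
H_1(C;F^{j+1})\cong\Tor_1^\Lambda(M,F^{j+1})\cong H^j(\pi;M^w)\qquad(j\ge2).
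\end{equation}
Cap product with $1\otimes\xi$ is a chain map $P^{n-i}\to P_i$ ($i\ge0$) covering $f$. So under \eqref{tor} the map $H_1(C;f)$ is $\cap\mu$, up to sign. Also $H_2(C;\Z)=0$, while \eqref{syz} and periodicity give
\[
H_2(C;F^n)\cong H_3(C;F^{n+1})\cong H_1(C;F^{n+1})\cong H^n(\pi;M^w).
\]
By periodicity again, \eqref{test} holds if and only if $H_i(C;f)$ is an isomorphism for all $i\ge1$, or equivalently for all $i\ge2$.

If $\nu$ is a stable isomorphism then $H_i(C;\nu)$ is an isomorphism for $i\ge1$. By dimension shifting, so is $H_{i+1}(C;f)$. This proves necessity.

Conversely, assume \eqref{test} for all $C$. Let
\[
K=\{(x,\lambda)\in F^n\oplus\Lambda: f(x)=\varepsilon(\lambda)\}.
\]
There are exact sequences
\begin{gather}
0\to K\to F^n\oplus\Lambda\to\Z\to0,\label{K1}\\
0\to F^{n-1}\xrightarrow{(\delta,-\nu)}P^n\oplus I\to K\to0,\label{K2}
\end{gather}
where the last map sends $(\psi,\lambda)$ to $([\psi],\alpha(\psi)+\lambda)$. We show that $K$ is projective. Then \eqref{K2} splits, and so $\nu$ is a stable isomorphism.

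By \eqref{syz}, $K$ is free abelian. By \eqref{K1}, $H_i(C;K)=0$ for all $i\ge1$ and all $C$ of prime order. So $K$ is $\Z C$-projective \cite[VI.8]{Br}. Chouinard's theorem \cite{Ch} says that a module over the integral group ring of a finite group is projective if it is projective over every elementary abelian subgroup. By (a), $K$ is thus projective over every finite subgroup of $\pi$. Hence it has a projective resolution $0\to Q_1\to Q_0\to K\to0$ over $\Lambda$.

Let $F$ be a free $\Lambda$-module. The partial resolution of $F^n$ above shows that $\Ext^1_\Lambda(F^n,F)$ is a direct sum of copies of $H_{n-1}(P_*)=0$. Also $\Ext^2_\Lambda(\Z,F)=0$. So \eqref{K1} gives $\Ext^1_\Lambda(K,F)=0$. It follows that $\Ext^1_\Lambda(K,Q_1)=0$, and $K$ is projective.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{odd}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rank} we may assume (a). Fix $C=\langle c\rangle\in\mathcal C$, of order $p$, and abbreviate $N=N_C$, $N^0=N_C^0$, $\Phi=\Phi_C$. By Proposition \ref{cap} it suffices to show that \eqref{test} is equivalent to (b) and (c) for this $C$. Put
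\[
M=\Z[\pi/C]\ \supset\ M_N=\Z[N/C]\ \supset\ M_0=\Z[N^0/C].
\]

\emph{Step 1: from $\pi$ to $N$.}
Let $C'\in\mathcal C$ have order $p$. The stabilizer in $N_{C'}$ of a coset $gC$ is trivial unless $gCg^{-1}$ normalizes $C'$. By (a) this forces $gCg^{-1}=C'$, so that $C'=C$ and $g\in N$. Thus $M$ is free over $N_{C'}$ if $C'\ne C$, and over $N$ it is the direct sum of $M_N$ and a free module.

For $j\ge2$ the groups $H^j(\pi;M^w)$ and $H^j(N;M_N^w)$ are killed by $p$, by \eqref{tor} applied to $\pi$ and to $N$. So Lemma \ref{brown} shows that restriction gives isomorphisms
\[
\rho:H^j(\pi;M^w)\to H^j(N;M^w)=H^j(N;M_N^w)\qquad(j\ge2).
\]
For $x\in H^{n-1}(\pi;M^w)$, naturality of the cap product gives
\[
x\cap\mu=\sum_{C'\in\mathcal C}\iota_*\bigl(x|_{N_{C'}}\cap\mu_{C'}\bigr),
\]
where $\iota$ denotes inclusion. A term with $|C'|\ne p$ is killed by two coprime integers, and so vanishes. A term with $|C'|=p$ and $C'\ne C$ vanishes because $x|_{N_{C'}}=0$. Hence $x\cap\mu=\rho(x)\cap\mu_C$ in $H_1(\pi;M)=H_1(N;M_N)=H_1(C;\Z)$. So \eqref{test} holds for $(\pi,\mu)$ if and only if it holds for $(N,\mu_C)$.

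\emph{Step 2: from $N$ to $N^0$.}
The module $M_N$ is induced from $M_0$, and $N^0$ has finite index. By Shapiro's lemma, corestriction gives isomorphisms $H^j(N^0;M_0^w)\to H^j(N;M_N^w)$. Moreover $\mathrm{cor}(y)\cap\mu_C=\iota_*(y\cap\tr\mu_C)$, where $\tr$ is the transfer. So \eqref{test} holds for $(N,\mu_C)$ if and only if it holds for $(N^0,\tr\mu_C)$.

\emph{Step 3: the group $N^0=C\times\Phi$.}
Put $d=0$ if $\Phi=1$ and $d=1$ otherwise. The K\"unneth formula gives
\[
H^j(N^0;M_0^w)\cong H^{j-d}(C;\Z^w)\otimes H^d(\Phi;\Z\Phi).
\]
The second factor is free abelian. Its rank is $1$ if $\Phi\cong\Z^d$ and is infinite otherwise. For $i\ge1$ the group $H^i(C;\Z^w)$ is $\Z/p$ if $w(c)=(-1)^i$ and is zero otherwise. Hence $H^{n-1}(N^0;M_0^w)\cong\Z/p$ if and only if (b) holds.

Assume (b). Then $H^n(N^0;M_0^w)=0$ and $H_n(N^0;\Z^w)\cong H_{n-d}(C;\Z^w)\cong\Z/p$. So the cap product
\[
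H^{n-1}(N^0;M_0^w)\times H_n(N^0;\Z^w)\to H_1(C;\Z)
\]
is a bilinear map of groups of order $p$. By (b), $C$ acts freely and linearly on $S^{n-d}$, and the manifold $(S^{n-d}/C)\times(S^1)^d$ has fundamental group $N^0$ and orientation character $w$. Its universal cover is $(n-2)$-connected. Proposition \ref{cap}, applied to this manifold, shows that the bilinear map is non-zero. Therefore \eqref{test} holds exactly when $\tr\mu_C\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Here (b) says that every $N_C$ is finite. Equivalently, every non-trivial finite subgroup has finite normalizer. Assume this, so that $N_C^0=C$. We use integer coefficients.

Let $G$ be a finite group satisfying (a), let $P\ne1$ be a Sylow $p$-subgroup, and let $C\le P$ have order $p$. Then $P$ is cyclic or generalized quaternion, and transfer embeds $H_n(G)_{(p)}$ in $H_n(P)$. If $P$ is cyclic, or if $4\mid n+1$, then $H_n(P)\cong\Z/|P|$ and its transfer to $H_n(C)$ is onto. If $P$ is quaternion and $n\equiv1\pmod4$, then $H_n(P)$ has exponent $2$ and its transfer to $H_n(C)$ is zero: by periodicity it is the map $P/P'\to C$, $g\mapsto g^{|P|/2}=1$. In all cases:
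\begin{quote}
$(*)$ A class in $H_n(G)_{(p)}$ has non-zero transfer to $C$ if and only if it has order $|P|$. Such a class generates $H_n(G)_{(p)}$.
\end{quote}

Recall that $G$ has period dividing $n+1$ if and only if $H_n(G)\cong\Z/|G|$ \cite[VI.9]{Br}. If all finite subgroups of $\pi$ have this property then (a) holds, and $(*)$ for $G=N_C$ shows that (c) holds exactly when $\mu_C$ is a generator.

Conversely, suppose that (a) and (c) hold for some $\mu$. Let $G\le\pi$ be finite and let $C\le G$ have prime order $p$. The transfer from $N_\pi(C)$ to $C$ is non-zero, and hence so is that from $N_G(C)$. The group $N_G(C)$ contains a Sylow $p$-subgroup $P$ of $G$. By $(*)$, and Lemma \ref{brown} applied to $G$, we get $H_n(G)_{(p)}\cong H_n(N_G(C))_{(p)}\cong\Z/|P|$. So $H_n(G)\cong\Z/|G|$.
\end{proof}

\section{Dimension three}

We prove Theorem \ref{three}, except for the finiteness statements, which are proved in \S\ref{secfin}. We need three standard properties of a finite group $G$ of period dividing $4$ (see \cite{DM} and \cite[\S2]{H1}).
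\begin{enumerate}
\item[(F1)] The Sylow subgroups are cyclic or generalized quaternion. So subgroups of the same prime order are conjugate.
\item[(F2)] An element normalizing a subgroup $C$ of odd prime order acts on $C$ by $\pm1$. (It acts trivially on $H^4(C;\Z)$, as restriction from $G$ is onto.)
\item[(F3)] If $G$ has no central involution then it is cyclic of odd order, or is $\Z/d\times D_{2m}$ with $d,m$ odd and coprime. In both cases every subgroup of odd order is normal.
\end{enumerate}

\subsection*{The listed groups occur}
Case (i) is clear from Theorem \ref{odd}. In $\Theta_m$ put $V=\SL(2,3)$, $W=\Z/3\times D_{2m}$ and $K=V\cap W=\Z/6$. The involution $z\in K$ has centralizer $K$ in $W$, and the subgroup $C_3\le K$ of order $3$ has normalizer $K$ in $V$. We apply Lemma \ref{amalgam} once in each direction, and obtain
\[
N_{\Theta_m}(\langle z\rangle)=V,\qquad N_{\Theta_m}(C_3)=W .
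\]
By the same lemma the subgroups of prime order in $\langle b\rangle$ have normalizer $W$. These are all the subgroups of prime order, up to conjugacy. Both $V$ and $W$ have period $4$. So Theorem \ref{odd} applies, and $H_3(\Theta_m)\cong\Z/8\oplus\Z/3m\cong\Z/24m$.

Now let $\pi=H(m_1,\dots,m_r)$, with $H=G$ or $\Theta_m$. By Lemma \ref{amalgam}, adjoining $b_i$ leaves the existing normalizers unchanged. It adds one conjugacy class for each prime dividing $m_i$, with normalizer $D_{2m_i}$. No classes of odd order are identified, as the edge group has order $2$. So Theorem \ref{odd} applies to $\pi$. It gives the stated descriptions of $H_3(\pi)$ and of the realizable classes.

\subsection*{No other groups occur}
Let $\pi$ be infinite, indecomposable and not $\Z$, and suppose that it satisfies the conditions of Theorem \ref{odd} with $n=3$. Let $T$ be the tree of a reduced graph of finite groups for $\pi$. The edge stabilizers are non-trivial, by indecomposability. Each is a proper subgroup of both adjacent vertex stabilizers. For a loop this holds because otherwise the stable letter would normalize the edge group.

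\begin{lemma}\label{edge}
Let $K$ be the stabilizer of an edge. Then $K$ contains an involution $z$, and the stabilizers $V,W$ of the endpoints can be labelled so that $C_W(z)\le K$. For any such labelling, either $K=\langle z\rangle$ and $W\cong D_{2m}$ with $m\ge3$ odd, or
\[
K\cong\Z/6,\qquad V\cong\SL(2,3),\qquad W\cong\Z/3\times D_{2m},
\]
with $m>1$ prime to $6$.
\end{lemma}

\begin{proof}
If $C\le K$ has prime order then
\begin{equation}\label{either}
N_V(C)\le K\quad\text{or}\quad N_W(C)\le K,
\end{equation}
since the product of an element of $V\setminus K$ and an element of $W\setminus K$ has infinite order. Suppose that $|C|$ is odd and, say, $N_V(C)\le K$. Then $C$ is not normal in $V$. By (F3), $V$ has a central involution, and this lies in $K$. So $|K|$ is always even, and \eqref{either} gives the labelling.

Now $z$ is not central in $W$. So $W=\Z/d\times D_{2m}$ with $m>1$, and $C_W(z)=\Z/d\times\langle z\rangle\le K$. If $|K|=2$ then $d=1$ and we are done.

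Otherwise $K$ has subgroups $C$ of odd prime order. Each is normal in $W$, and so satisfies $N_V(C)\le K$. As above $V$ has a central involution, which must be $z$. Hence $K=C_W(z)\cong\Z/2d$, with $d>1$. If $g\in V$ and $K\cap gKg^{-1}$ contains such a $C$, then $g$ normalizes $C$, because $K$ is cyclic. So $g\in K$.

Thus $V/\langle z\rangle$ is a Frobenius group with complement $\Z/d$. Let $Q\le V$ be the preimage of its Frobenius kernel. Suppose that an odd prime $q$ divides $|Q|$. Since $d$ is prime to $|Q|$, the group $\Z/d$ normalizes a Sylow $q$-subgroup of $Q$, and hence a subgroup of order $q$. By (F2) it centralizes that subgroup, which is impossible in a Frobenius group. So $Q$ is a cyclic or generalized quaternion $2$-group on which $\Z/d$ acts faithfully. Therefore $Q=Q_8$, $d=3$ and $V=Q_8\rtimes\Z/3\cong\SL(2,3)$.
\end{proof}

Since all edge stabilizers have even order, (F1) shows that all involutions of $\pi$ are conjugate. Fix one, $z$, and let $Z=C_\pi(z)$. The tree $T^z$ meets every $\pi$-orbit of cells. It meets each in a single $Z$-orbit, since the involutions of a cell stabilizer are conjugate within it. So $T/\pi=T^z/Z$. The finite group $Z$ fixes a vertex $v_0\in T^z$. Hence $T/\pi$ is a tree, and it lifts to a subtree $\Gamma\subset T^z$ containing $v_0$.

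Let $x\ne v_0$ be a vertex of $\Gamma$, and let $e$ be the edge at $x$ leading towards $v_0$. The group $C_{G_x}(z)$ fixes $x$ and $v_0$, and so lies in $G_e$. By Lemma \ref{edge}, either $G_e=\langle z\rangle$ and $G_x$ is dihedral, or $G_e\cong\Z/6$ and $G_x\cong\Z/3\times D_{2m}$. In the second case the other endpoint of $e$ has group $\SL(2,3)$, and so must be $v_0$.

Suppose that $\Gamma$ had two edges of the second kind. After translating one of them by an element of $G_{v_0}$, we would have two distinct edges at $v_0$ with the same stabilizer $\Z/6$. The stabilizers of their far endpoints would both normalize its subgroup of order $3$. They have no common fixed vertex, and so generate an infinite group. This is a contradiction.

So there is at most one such edge, and all other vertices $x\ne v_0$ contribute dihedral groups amalgamated over $\langle z\rangle$. Thus $\pi$ is of type (ii) or (iii). \qed

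\begin{example}
If $m$ has $t$ distinct prime factors, there are exactly $2^{t+2}$ homotopy types of $PD_3$-complexes with group $\Theta_m$. They are orientable, as $\Theta_m$ has abelianization $\Z/3$. An automorphism preserves the conjugacy classes of $\SL(2,3)$ and $\langle b\rangle$. It acts trivially on $H_3(\SL(2,3))=\Z/24$, since every automorphism of $\SL(2,3)$ is induced by conjugation in $S^3$. It acts on $H_3(\langle b\rangle)=\Z/m$ by the square of a unit, and the automorphisms $b\mapsto b^k$ give all such squares. So there are $8\cdot2^t$ oriented homotopy types, and reversal of orientation acts freely on them.
\end{example}

\section{The finiteness obstruction}\label{secfin}

In this section $n$ is odd and $w=1$. We work in derived categories of modules. A complex is \emph{perfect} if it is equivalent to a bounded complex of finitely generated projectives, and it then has an Euler characteristic $\chi\in\widetilde K_0$. Wall's obstruction $\sigma(X)=\chi(C_*(\widetilde X))$ vanishes if and only if $X$ is homotopy equivalent to a finite complex \cite{Wa}.

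Regard $u\in H^{n+1}(\pi;\Z)$ as a morphism $\Z\to\Z[n+1]$, and let $S(u)$ be its fibre. For a finite group $G$ of period dividing $n+1$, the complex $S(u)$ has finite projective dimension exactly when $u$ generates $H^{n+1}(G;\Z)$. It is then perfect, and $\sigma(G,u)=\chi(S(u))$ is the finiteness obstruction of the Swan complex with $k$-invariant $u$ \cite{Sw}. Clearly $\sigma(G,-u)=\sigma(G,u)$. Call $u\in H^{n+1}(\pi;\Z)$ \emph{periodic} if it restricts to a generator on every finite subgroup.

\begin{theorem}\label{finite}
Let $\pi$ be infinite and satisfy the conditions of Theorem \ref{odd}. Each oriented $PD_n$-complex $X$ with group $\pi$ and $(n-2)$-connected universal cover determines a periodic class $u$, every periodic class arises in this way, and
\[
\sigma(X)=\sum_v\Ind_{G_v}^\pi\sigma(G_v,u|_{G_v})-\sum_e\Ind_{G_e}^\pi\sigma(G_e,u|_{G_e}).
\]
\end{theorem}

Choose $T$ without vertices of valence one, as we may. Let $A$ be the module of locally constant integer-valued functions on its space of ends, and let $E=H^1(\pi;\Lambda)=A/\Z$. The next lemma uses the transition operator familiar from Cuntz--Krieger algebras and symbolic dynamics.

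\begin{lemma}\label{ends}
There is an exact sequence $0\to\Lambda^s\to\Lambda^s\to A\to0$, with $s$ finite.
\end{lemma}

\begin{proof}
Let $L_k$ be the permutation module on the oriented geodesic paths of length $k\ge1$ in $T$. Let $\beta:L_k\to L_{k+1}$ send a path to the sum of its one-step forward extensions, and let $\gamma:L_{k+1}\to L_k$ delete the first vertex. Put $B_k=\gamma\beta:L_k\to L_k$. Then $\beta\gamma=B_{k+1}$. So $1-B_k$ and $1-B_{k+1}$ have isomorphic kernels and isomorphic cokernels.

Let $\theta:L_1\to A$ send an oriented edge to the characteristic function of the set of ends towards which it points. Then $\theta(1-B_1)=0$. Consider the oriented edges in a ball in $T$, and call such an edge \emph{terminal} if it ends on the bounding sphere. The terminal edges, together with the elements $(1-B_1)e$ for non-terminal $e$, form a basis for the span of all these edges. Indeed, the change of basis is unitriangular if edges are ordered by the length of their longest continuation in the ball. The images under $\theta$ of the terminal edges are the characteristic functions of a partition into non-empty sets, and their spans exhaust $A$ as the ball grows. Hence $1-B_1$ is injective with cokernel $A$. The same then holds for each $1-B_k$.

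The trees $T^C$, for $C\in\mathcal C$, are finite, because the $N_C$ are finite. So for large $k$ the group $\pi$ acts freely on the paths of length $k$, with finitely many orbits. Then $L_k\cong\Lambda^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Identify $\pi_{n-1}(X)=H_{n-1}(\widetilde X)$ with $E$ by Poincar\'e duality. Then $C_*(\widetilde X)$ is the fibre of the first $k$-invariant $\kappa:\Z\to E[n]$. Let $\partial:E[n]\to\Z[n+1]$ be the connecting morphism of $0\to\Z\to A\to E\to0$, and put $u=\partial\kappa$. The octahedral axiom gives an exact triangle
\[
C_*(\widetilde X)\to S(u)\to A[n].
\]
By Lemma \ref{ends}, $S(u)$ is perfect and $\chi(S(u))=\sigma(X)$. In particular $u$ is periodic. Applying \eqref{tree} to the complex $S(u)$ gives the formula.

It remains to show that every periodic class arises. Suppose that $X$ and $X'$ give the same $u$. By Lemma \ref{ends}, $H^n(\pi;A)=0$, so they have the same $k$-invariant. The cohomology of $X$ vanishes above degree $n$ for all coefficients, so obstruction theory gives a map $h:X\to X'$ inducing the identity on $\pi$ and on $E$. For $x\in E$ we then have
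\[
x\cap[X']=h_*(x\cap[X])=\deg(h)\,x\cap[X'].
\]
As $E$ is non-zero and torsion-free, $\deg(h)=1$. So $X$ and $X'$ have the same class $\mu$.

Thus at least as many classes $u$ arise as there are realizable classes $\mu$. By Lemma \ref{brown}, $H^{n+1}(\pi;\Z)$ is a sum of cyclic groups of the same orders as those in \eqref{decomp}, and a periodic class has a generator in each coordinate. By Theorem \ref{odd} there are therefore at most as many periodic classes as realizable classes. So all periodic classes arise.
\end{proof}

Finite Swan complexes for the following groups are known to exist. We give a short direct proof.

\begin{lemma}\label{swan}
Let $W=\Z/d\times D_{2m}$, where $d\in\{1,3\}$ and $m$ is odd and prime to $d$. Then $\sigma(W,u)=0$ for some generator $u$ of $H^4(W;\Z)$.
\end{lemma}

\begin{proof}
Let $z$ be an involution, let $K=\Z/d\times\langle z\rangle$, and let $J=\ker(\Z[W/K]\to\Z)$. Since $z$ fixes exactly one point of $W/K$, the module $J$ is free over $\Z\langle z\rangle$.

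Let $W$ act on $S^3\subset\mathbb C^2$ by the tensor product of a faithful character of $\Z/d$ and the standard representation of $D_{2m}$. The subgroup $\Z/dm$ acts freely, so all isotropy groups have order at most $2$. Thus, for an equivariant cell structure, $J\otimes C_*(S^3)$ is a finite free complex. Also $C_*(S^3)\simeq S(u_0)$ for a class $u_0\in H^4(W;\Z)\cong\Z/2dm$ which restricts to a generator on $\Z/dm$.

Choose a generator $u$ with $2(u-u_0)=0$. The group $\Ext^4_{\Z W}(J,J)$ has no $2$-torsion, so $u$ and $u_0$ have the same image in it. Hence $J\otimes S(u)\simeq J\otimes S(u_0)$ has $\chi=0$. Tensoring $0\to J\to\Z[W/K]\to\Z\to0$ with $S(u)$ now gives $\sigma(W,u)=\Ind_K^W\sigma(K,u|_K)$. This is zero, since for $K=\Z/2$ or $\Z/6$ a generator of $H^4(K;\Z)$ is unique up to sign, and so is the $k$-invariant of a lens space.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{three}]
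Let $\pi$ be infinite, and either of type (iii), or of type (ii) with $G$ the group of a finite $PD_3$-complex. Each vertex group has a generator $u_v\in H^4(G_v;\Z)$ with $\sigma(G_v,u_v)=0$, by Lemma \ref{swan} and because $\SL(2,3)$ acts freely on $S^3$. These classes agree on the edge groups $\Z/2$. In case (iii) they also agree on $\Z/6$, after changing one sign if necessary. By the Mayer--Vietoris sequence they extend to a periodic class on $\pi$. All terms in Theorem \ref{finite} vanish for this class, so $\pi$ is the group of a finite complex.

Conversely, suppose that $X$ is finite, with infinite group $G(m_1,\dots,m_r)$. The retraction onto $G$ which kills the $b_i$ maps the other vertex groups and the edge groups onto $\Z/2$, and $\widetilde K_0(\Z[\Z/2])=0$. Applying it to the formula of Theorem \ref{finite} gives $\sigma(G,u|_G)=0$.
\end{proof}

\section{Proof of Corollary \ref{higher}}

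\subsection*{Odd dimensions}
In $S_3*_{\Z/2}S_3$ all the $N_C$ are finite, by Lemma \ref{amalgam}. Condition (b) for a subgroup of order $3$ forces $n$ to be odd, and then (b) for the involutions forces $w=1$. As $S_3$ has period $4$, part (1) follows from Theorem \ref{odd}.

For any odd $n$, choose a prime $q$ dividing $(n+1)/2$ and a prime $p\equiv1\pmod q$. The non-abelian group $G=\Z/p\rtimes\Z/q$ has period $2q$. By Lemma \ref{amalgam} and Theorem \ref{odd}, $G*_{\Z/q}G$ gives an orientable example for (2).

\subsection*{Examples in even dimensions}
Let $L=\Z/2\times\Z$ and
\[
H=\langle b,s,t\mid b^3=s^2=t^2=1,\ sbs=tbt=b^{-1}\rangle\cong\Z/3\rtimes D_\infty .
\]
The subgroups $\langle s\rangle$ and $\langle t\rangle$ are self-normalizing and not conjugate in $H$. Take
\begin{align*}
\pi&=L*_{\langle s\rangle}H*_{\langle t\rangle}L,&& w=1,&&\text{if } n\equiv2\pmod4,\\
\pi&=H*_{\langle s\rangle}H,&& w=-1\text{ on all involutions},&&\text{if } n\equiv0\pmod4 .
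\end{align*}
Both groups are indecomposable, have infinitely many ends, and satisfy (a). By Lemma \ref{amalgam}, an involution has centralizer $L$ in the first case and $\Z/2$ in the second. So for $|C|=2$ condition (b) holds, and (c) can be met since we may take $N_C^0=N_C$.

A subgroup of order $3$ has normalizer a copy of $H$. So (b) holds, and we may take $N_C^0=\langle b\rangle\times\langle st\rangle$, of index $2$. The element $s$ acts on
\[
H_n(N_C^0;\Z^w)\cong H_{n-1}(\Z/3)\otimes H_1(\Z)
\]
by $(-1)^{n/2}\cdot(-1)\cdot w(s)=1$. So inclusion followed by transfer is multiplication by $2$ on this group, and the transfer is onto. Thus (c) can be met, and Theorem \ref{main} gives the required complexes.

\subsection*{The orientable case with $4\mid n$}
Let $(\pi,1,\mu)$ be realizable, with $\pi$ indecomposable and neither trivial nor $\Z$. We show that $\pi$ has two ends. By (b), each subgroup $C$ of prime order has two-ended normalizer. So $T^C$ has two ends. Let $\partial C$ be this pair, which is the set of ends of $T$ fixed by $C$.

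We claim that if $C'$ has prime order and normalizes a subgroup $C$ of odd prime order $p$, then $\partial C'=\partial C$. Otherwise $C'$ interchanges the two points of $\partial C$, and so is generated by an involution $t$. Choose $\Phi_C\cong\Z$ normal in $N_C$. Then $t$ inverts $\Phi_C$, and acts on $H_{n-1}(C)$ by $(\pm1)^{n/2}=1$. So it acts by $-1$ on $H_n(N_C^0)\cong\Z/p$. The image of the transfer is $t$-invariant, and hence zero. This contradicts (c), and proves the claim.

Next, all subgroups of prime order in a finite subgroup $G$ have the same pair of ends. If $|G|$ is odd then its Sylow subgroups are cyclic, so it has a normal subgroup of prime order, and the claim applies. If $|G|$ is even, two distinct involutions generate a dihedral group of twice odd order, by (a). By the claim they have the same pair of ends. This pair is $G$-invariant, and so is fixed pointwise by every subgroup of odd order.

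Take $T$ to be the tree of a reduced graph of finite groups. All cell stabilizers are non-trivial, since $\pi$ is indecomposable and not $1$ or $\Z$. So all vertex stabilizers determine the same pair of ends, which is therefore $\pi$-invariant. Thus the infinite group $\pi$ acts properly on a line, and has two ends. \qed

\begin{thebibliography}{BBH}

\bibitem[BB]{BB} H.-J. Baues and B. Bleile, \emph{Poincar\'e duality complexes in dimension four}, Algebr. Geom. Topol. 8 (2008), 2355--2389.

\bibitem[BBH]{BBH} B. Bleile, I. Bokor and J. A. Hillman, \emph{Poincar\'e duality complexes with highly connected universal cover}, Algebr. Geom. Topol. 18 (2018), 3749--3788; arXiv:1605.00096.

\bibitem[Br]{Br} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[Ch]{Ch} L. G. Chouinard, \emph{Projectivity and relative projectivity over group rings}, J. Pure Appl. Algebra 7 (1976), 287--302.

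\bibitem[Cr]{Cr} J. Crisp, \emph{The decomposition of 3-dimensional Poincar\'e complexes}, Comment. Math. Helv. 75 (2000), 232--246.

\bibitem[DM]{DM} J. F. Davis and R. J. Milgram, \emph{A Survey of the Spherical Space Form Problem}, Harwood, 1985.

\bibitem[DD]{DD} W. Dicks and M. J. Dunwoody, \emph{Groups Acting on Graphs}, Cambridge University Press, 1989.

\bibitem[He]{He} H. Hendriks, \emph{Obstruction theory in 3-dimensional topology: an extension theorem}, J. London Math. Soc. (2) 16 (1977), 160--164.

\bibitem[H1]{H1} J. A. Hillman, \emph{Indecomposable $PD_3$-complexes}, Algebr. Geom. Topol. 12 (2012), 131--153; arXiv:0808.1775. Section numbers refer to the arXiv version.

\bibitem[H2]{H2} J. A. Hillman, \emph{Some questions on subgroups of 3-dimensional Poincar\'e duality groups}, arXiv:1608.01407.

\bibitem[Sw]{Sw} R. G. Swan, \emph{Periodic resolutions for finite groups}, Ann. of Math. (2) 72 (1960), 267--291.

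\bibitem[Tu]{Tu} V. G. Turaev, \emph{Three-dimensional Poincar\'e complexes: homotopy classification and splitting}, Math. USSR-Sb. 67 (1990), 261--282.

\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. (2) 81 (1965), 56--69.

\end{thebibliography}

\end{document}
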